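# A SHORT PROOF THAT FIXED ENERGY SCATTERING DATA DETERMINE THE ASYMPTOTICS OF A METRIC

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Joshi and Sá Barreto proved that a short range metric on $\mathbb R^n$, $n\ge 3$, is determined, up to a diffeomorphism and a rapidly decreasing error, by the singularities of its scattering matrix at one energy. An elementary proof is given. Apart from the basic theory needed to define the scattering matrix, it uses Green's formula, stationary phase and the Fourier transform in the plane. The proof of the extension to scattering manifolds is also shortened.

## 1. INTRODUCTION

In this paper we give a new proof of the main theorem of Joshi and Sá Barreto [10]. Their argument has three ingredients: a formula from [9] for the symbol of the difference of two scattering matrices, which rests on the Legendrian calculus of Melrose and Zworski [12]; an infinite order normal form for the metric; and a theorem of Michel on the integrals of tensors over great circles. We need none of the three. We translate one fixed free wave far from the origin, where the Born approximation is accurate, and read off the line integrals of the leading term of $g_1-g_2$. An explicit formula then gives a vector field which removes that term.

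Write $r=|z|$ and $\omega=z/r$. Let $\mathcal A^k$ be the space of smooth functions on $\mathbb R^n$ which for large $r$ equal $r^{-k}a(1/r,\omega)$, with $a$ smooth on $[0,1)\times\mathbb S^{n-1}$. We apply this notation to tensors through their Cartesian components. Thus $\partial_j\mathcal A^k\subset\mathcal A^{k+1}$, and $\bigcap_k\mathcal A^k$ is the Schwartz space. Fix a smooth function $\phi$ which vanishes near $0$ and equals $1$ for large $r$. The *leading part* of $a\in\mathcal A^k$ is the function $a_k$, homogeneous of degree $-k$, such that $a-\phi a_k\in\mathcal A^{k+1}$. A Riemannian metric $g$ on $\mathbb R^n$ is *short range* if $g_{ij}-\delta_{ij}\in\mathcal A^2$.

Fix a real $\lambda\neq0$. Let $\mathcal W$ be the space of smooth functions on $\mathbb R^n$ which for large $r$ have the form
$$u=r^{-\frac{n-1}2}\left(e^{i\lambda r}a_++e^{-i\lambda r}a_-\right),\qquad a_\pm\in\mathcal A^0,$$
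and let $u_\pm$ be the restriction of $a_\pm$ to the sphere at infinity. By [11], for each $f\in C^\infty(\mathbb S^{n-1})$ exactly one $u\in\mathcal W$ satisfies $(\Delta_g-\lambda^2)u=0$ and $u_+=f$. The scattering matrix is the map $S(\lambda)f=u_-$.

The main result is the following.

**Theorem 1.1.** *Let $g_1,g_2$ be short range metrics on $\mathbb R^n$, $n\ge3$, and suppose that $S_1(\lambda)-S_2(\lambda)$ is smoothing for one real $\lambda\ne0$. Then there is a diffeomorphism $\psi(z)=z+\zeta(z)$ of $\mathbb R^n$, with $\zeta\in\mathcal A^1$, such that $\psi^*g_1-g_2$ is Schwartz.*

In polar coordinates, $\psi(r,\omega)=(r+r^{-1}f,\ \omega+r^{-2}h)$ for large $r$, with $f,h\in\mathcal A^0$. So this contains Theorem 1.2 of [10].

There is also a version on a compact manifold with boundary $X$, with boundary defining function $x$ and scattering metric $g=x^{-4}dx^2+x^{-2}h$. Here $h$ is a smooth symmetric 2-tensor which restricts to a metric $h_0$ on $\partial X$. A short range perturbation of $g$ is a metric which differs from $g$ by $x^2$ times a smooth quadratic form in $dx/x^2$ and $dy/x$, where $y$ denotes coordinates on $\partial X$. The scattering matrix is defined as above, with $r=1/x$.

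**Theorem 1.2.** *Suppose that $\dim X\geq3$ and that each component of $(\partial X,h_0)$ is covered by a round sphere whose radius is one or is irrational. Let $g_1,g_2$ be short range perturbations of $g$ such that $S_1(\lambda)-S_2(\lambda)$ is smoothing for one real $\lambda\neq 0$. Then there is a diffeomorphism $\psi$ between neighbourhoods of $\partial X$, fixing $\partial X$, such that $\psi^*g_1-g_2=\mathcal O(x^\infty)$ and $\psi^*x=x+\mathcal O(x^3)$ for every boundary defining function $x$.*

This includes the spheres and the projective space of Theorem 1.3 of [10]. Its proof, in Section 4, again avoids the normal form and Michel's theorem. Like [10], however, it quotes the symbol formula of [9], because $g$ need not be close to a flat metric. Theorem 1.1 is proved in Sections 2 and 3 and does not depend on Section 4.

The closest earlier work is that of Weder and Yafaev [14]. They recover the asymptotics of electric and magnetic potentials by inverting the Radon transform in planes which miss the origin, starting from a full description of the singularities of the scattering amplitude. We borrow their use of planes. The role of the magnetic field is played here by the linearized curvature, or Saint-Venant operator, which is classical in tensor tomography [13].

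The relation between the scattering matrix and line integrals goes back to Birman and Yafaev [2], and Enss and Weder [4] extract line integrals from wave packets at high energy. The commutation with angular derivatives in Lemma 2.2 is a quantitative form of an argument of Melrose [11]. Other parts of the original method have also been revisited. Joshi [8] constructs the Euclidean Poisson operator without the Legendrian calculus, and Christiansen and Joshi [3] invert the weighted transform on the sphere by means of results of Bailey and Eastwood [1]. An exact normal form, and analogues of the theorem for geodesic scattering, are in [5] and [6].

## 2. Waves at Large Impact Parameter

In this section we prove

**Proposition 2.1.** *Let $g_1,g_2$ be short range metrics with $g_1-g_2\in\mathcal A^k$, $k\ge2$, and let $T$ be the leading part of $g_1-g_2$. If $S_1(\lambda)-S_2(\lambda)$ is smoothing, then*
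$$\int_{-\infty}^{\infty}T(b+t\theta)(\theta,\theta)\,dt=0\quad\text{for all linearly independent } b,\theta\in\mathbb R^n.\tag{2.1}$$

For a short range metric $g$, put $\varrho=(\det g)^{1/4}$ and
$$P=\varrho\,\Delta_g\,\varrho^{-1}-\lambda^2=-\sum\partial_ig^{ij}\partial_j+\varrho^{-1}\sum\partial_i(g^{ij}\partial_j\varrho)-\lambda^2 .$$
This operator is symmetric for Lebesgue measure. Since $\varrho-1\in\mathcal A^2$, it has the same scattering matrix as $\Delta_g-\lambda^2$. Let $P_0,P_1,P_2$ be the operators given by the Euclidean metric, $g_1$ and $g_2$. Let $\mathcal D^k$ be the space of differential operators of order at most two with coefficients in $\mathcal A^k$. Then $P-P_0\in\mathcal D^2$. Since $g_1^{-1}-g_2^{-1}=-g_1^{-1}(g_1-g_2)g_2^{-1}$, we also have
$$Q:=P_1-P_2\in\phi\sum T_{ij}\partial_i\partial_j+\mathcal D^{k+1}.\tag{2.2}$$

If $u,w\in\mathcal W$, then $Pu$ and $Pw$ are $\mathcal O(r^{-(n+3)/2})$, and Green's formula on large balls gives
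$$\langle Pu,w\rangle-\langle u,Pw\rangle=2i\lambda\big(\langle u_-,w_-\rangle-\langle u_+,w_+\rangle\big).\tag{2.3}$$
In particular, the scattering matrix preserves the $L^2$ norm.

Write $\|u\|_{l,t}=\|\langle z\rangle^tu\|_{H^l}$ and $\|u\|_t=\|u\|_{0,t}$. By uniform ellipticity, for all $l$ and $t$,
$$\|u\|_{2,t}\le C\big(\|Pu\|_t+\|u\|_{l,t}\big).\tag{2.4}$$

The only further fact that we take from scattering theory is the limiting absorption principle; see [11, Propositions 12 and 14], and also [7, §30.2]. It says that for $s>1/2$, for each $v\in C_c^\infty(\mathbb R^n)$, and for either choice of sign, there is $w\in\mathcal W$ with
$$Pw=v,\qquad w_\pm=0,\qquad \|w\|_{-s}\le C\|v\|_s,\tag{2.5}$$
where $C$ is independent of $v$. From now on $s=2/3$.

**Lemma 2.1.** *If $u\in\mathcal W$ and one of $u_+,u_-$ vanishes, then*
$$\|u\|_{2,-s}+\|u_+\|_{L^2}+\|u_-\|_{L^2}\le C\|Pu\|_s .$$

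*Proof.* Given $v\in C_c^\infty$, take $w$ as in (2.5), with $w_-=0$ if $u_+=0$, and with $w_+=0$ otherwise. By (2.3), $\langle u,v\rangle=\langle Pu,w\rangle$. Hence $\|u\|_{-s}\le C\|Pu\|_s$, and (2.4) bounds $\|u\|_{2,-s}$. Taking $w=u$ in (2.3) gives
$$|\lambda|\big(\|u_+\|_{L^2}^2+\|u_-\|_{L^2}^2\big)\le\|Pu\|_s\|u\|_{-s}\le C\|Pu\|_s^2.\qquad\square$$

The next lemma shows that a wave with angular momentum of size $R$ stays away from the region $r\ll R$.

**Lemma 2.2.** *Let $u\in\mathcal W$ be a family of solutions of $Pu=0$, depending on $R\ge1$, such that $\|u_+\|_{H^{-N}}=\mathcal O(R^{-N})$ for every integer $N\geq 0$. Then*
$$\|u\|_{2,-t}=\mathcal O(R^{s-t})\quad\text{for every } t\ge s.\tag{2.6}$$

*Proof.* Let $v\in C_c^\infty$, and take $w$ as in (2.5) with $w_-=0$. By (2.3),
$$\langle u,v\rangle=2i\lambda\langle u_+,w_+\rangle.\tag{2.7}$$
Each rotation field $\Omega=z_i\partial_j-z_j\partial_i$ preserves $\mathcal W$ and satisfies $(\Omega w)_\pm=\Omega w_\pm$. It commutes with $P_0$, and $[\Omega,\mathcal D^2]\subset\mathcal D^2$. So if $\Omega^I$ is a product of $|I|$ rotation fields, then
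$$P\,\Omega^Iw=\Omega^Iv+\sum_{|J|<|I|}V_J\,\Omega^Jw,\qquad V_J\in\mathcal D^2 .$$
Because $s\le1$, we have $\|V_J\Omega^Jw\|_s\le C\|\Omega^Jw\|_{2,-s}$. Lemma 2.1 and induction on $|I|$ therefore give
$$\|\Omega^Iw\|_{2,-s}+\|\Omega^Iw_+\|_{L^2}\le C_N\|v\|_{N,s+N},\qquad |I|\le N .$$
The rotation fields span the tangent spaces of the sphere, so $\|w_+\|_{H^N}\le C_N\|v\|_{N,s+N}$. By (2.7) and duality, $\|u\|_{-N,-s-N}=\mathcal O(R^{-N})$. Now (2.4) gives (2.6) for $t=s+N$. The remaining values of $t$ follow from Hölder's inequality. $\square$

*Proof of Proposition 2.1.* Fix $b\neq0$. Let $\chi$ be a real smooth function on $\mathbb S^{n-1}$, supported in a cap so small that $\chi(\theta)\chi(-\theta)\equiv0$ and that some closed cone $\Gamma=-\Gamma$, with $b\notin\Gamma$, contains $\operatorname{supp}\chi$ in its interior. Put
$$U(z)=\int_{\mathbb S^{n-1}}e^{i\lambda z\cdot\theta}\chi(\theta)\,d\theta,\qquad u_0(z)=U(z-Rb),\qquad R\geq1 .$$
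By stationary phase, $U\in\mathcal W$, with $U_+=c\chi$ and $U_-(\theta)=\bar c\chi(-\theta)$ for a constant $c=c(n,\lambda)\ne0$. Outside $\Gamma$, the function $U$ and its derivatives decrease rapidly.

The translate $u_0$ is the same integral with $\chi$ replaced by $e^{-i\lambda Rb\cdot\theta}\chi$. Hence $u_0\in\mathcal W$, $P_0u_0=0$, and
$$f:=(u_0)_+=c\,e^{-i\lambda Rb\cdot\theta}\chi(\theta).$$
The phase $b\cdot\theta$ has no critical point on $\operatorname{supp}\chi$, so integration by parts gives $\|f\|_{H^{-N}}=\mathcal O(R^{-N})$ for every $N\geq0$. For $j=1,2$, let $u_j\in\mathcal W$ solve $P_ju_j=0$ with $(u_j)_+=f$. Then (2.6) holds for $u_0$, $u_1$ and $u_2$.

First apply (2.3) to $P_2$, $u_1$ and $u_2$. Since $P_2u_1=-Qu_1$ and $\|f\|_{L^2}=\|S_2f\|_{L^2}$, and since $S_1-S_2$ is smoothing,
$$\langle Qu_1,u_2\rangle=2i\lambda\langle(S_2-S_1)f,S_2f\rangle=\mathcal O(R^{-\infty}).\tag{2.8}$$

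Next we replace $u_1$ and $u_2$ by $u_0$. We have $(u_j-u_0)_+=0$ and $P_j(u_j-u_0)=(P_0-P_j)u_0$. So Lemma 2.1 and (2.6) give
$$\|u_j-u_0\|_{2,-s}\le C\|u_0\|_{2,s-2}=\mathcal O(R^{2s-2}).$$
As $Q\in\mathcal D^k$ and $k-s\ge s$, it follows that
$$|\langle Qu_1,u_2\rangle-\langle Qu_0,u_0\rangle|\le C\|u_1-u_0\|_{2,-s}\|u_2\|_{s-k}+C\|u_0\|_{2,s-k}\|u_2-u_0\|_{-s}=\mathcal O(R^{4s-2-k}).$$
The $\mathcal D^{k+1}$ term in (2.2) contributes at most $C\|u_0\|^2_{2,-(k+1)/2}=\mathcal O(R^{2s-1-k})$ to $\langle Qu_0,u_0\rangle$. Since $s=2/3$, both errors are $o(R^{1-k})$. With $y=z-Rb$, we conclude from (2.8) that
$$\int\sum(\phi T_{ij})(y+Rb)\,\partial_i\partial_jU(y)\,\overline{U(y)}\,dy=o(R^{1-k}).\tag{2.9}$$

It remains to evaluate this integral. The complement of $\Gamma$ contributes $\mathcal O(R^{-k})$, because $\langle y+Rb\rangle^{-k}\le CR^{-k}\langle y\rangle^k$ and $U$ decreases rapidly there. On $\Gamma$ we have $|y+Rb|\ge(R+|y|)/C$, so $\phi(y+Rb)=1$ when $R$ is large. Setting $y=Rt\theta$, the integral over $\Gamma$ becomes
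$$R^{1-k}\int_{\Gamma\cap\mathbb S^{n-1}}\int_0^\infty\sum T_{ij}(b+t\theta)\,G_{ij}(Rt,\theta)\,dt\,d\theta,\qquad G_{ij}(\rho,\theta)=\rho^{n-1}\big(\partial_i\partial_jU\,\overline U\big)(\rho\theta).$$
The function $G_{ij}$ is bounded, and as $\rho\to\infty$ it tends to $-\lambda^2|c|^2\theta_i\theta_j\big(\chi(\theta)^2+\chi(-\theta)^2\big)$. Also $|T(b+t\theta)|\le C(1+t)^{-k}$. By (2.9) and dominated convergence,
$$\int_{\mathbb S^{n-1}}\chi(\theta)^2\int_{-\infty}^\infty T(b+t\theta)(\theta,\theta)\,dt\,d\theta=0 .$$
Letting $\chi$ concentrate at a point other than $\pm b/|b|$, we obtain (2.1). $\square$

## 3. Proof of the Main Theorem

For a vector field $v$, write $(d^{\mathrm s}v)_{ij}=\partial_iv_j+\partial_jv_i$. The following lemma is the only place where the proof needs $n\ge3$.

**Lemma 3.1.** *Let $n\ge3$, and let $T$ be a smooth symmetric 2-tensor on $\mathbb R^n\setminus0$, homogeneous of degree $-k$ with $k\ge2$, which satisfies (2.1). Put $\alpha(z)=T(z)z$ and $\beta(z)=z\cdot T(z)z$. Then*
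$$T+d^{\mathrm s}v=0,\qquad\text{where}\quad v=\frac{\alpha}{k}+\frac{\nabla\beta}{2k(k-1)} .\tag{3.1}$$

*Proof.* For constant vectors $\xi,\eta$, set
$$K(z;\xi,\eta)=(\partial_\xi^2T)(\eta,\eta)-2(\partial_\xi\partial_\eta T)(\xi,\eta)+(\partial_\eta^2T)(\xi,\xi).$$
Suppose that $z,\xi,\eta$ are linearly independent. Then the plane $y\mapsto z+y_1\xi+y_2\eta$ misses the origin. The pull-back $\tau$ of $T$ to this plane is smooth, and its derivatives of order $j$ are $\mathcal O(\langle y\rangle^{-2-j})$. So the function
$$\kappa=\partial_1^2\tau_{22}-2\partial_1\partial_2\tau_{12}+\partial_2^2\tau_{11}$$
is integrable on $\mathbb R^2$. By (2.1),
$$\int\kappa\,dy_2=\partial_1^2\int\tau_{22}\,dy_2=0 .$$
The expression defining $\kappa$ is invariant under rotation of the coordinates $y$, so $\kappa$ integrates to zero along every line. Its Fourier transform therefore vanishes, and $K(z;\xi,\eta)=\kappa(0)=0$. Since $n\ge3$, linearly independent triples are dense. Hence $K$ vanishes for all $z\ne0$ and all $\xi,\eta$.

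Now take $\xi=z$. By Euler's identity,
$$0=K(z;z,\eta)=k(k+1)T(\eta,\eta)+2(k+1)(\partial_\eta T)(z,\eta)+(\partial_\eta^2T)(z,z).$$
The product rule gives
$$\eta\cdot\partial_\eta\alpha=(\partial_\eta T)(z,\eta)+T(\eta,\eta),\qquad \partial_\eta^2\beta=(\partial_\eta^2T)(z,z)+4(\partial_\eta T)(z,\eta)+2T(\eta,\eta).$$
Substituting, we get
$$0=k(k-1)T(\eta,\eta)+2(k-1)\,\eta\cdot\partial_\eta\alpha+\partial_\eta^2\beta ,$$
which is (3.1). $\square$

Let $\mathcal G$ be the set of maps $\psi(z)=z+\zeta(z)$ with $\zeta\in\mathcal A^1$ and $\sup\|D\zeta\|<1$. By the contraction principle, these are diffeomorphisms of $\mathbb R^n$. If $\psi\in\mathcal G$ and $v\in\mathcal A^1$, then $\psi+\phi(\cdot/L)v\in\mathcal G$ for large $L$.

**Lemma 3.2.** *Let $g$ be a short range metric and let $\psi,\psi'\in\mathcal G$.*

*i) The metric $\psi^*g$ is short range and has the same scattering matrix as $g$.*

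*ii) If $v=\psi'-\psi\in\mathcal A^{k-1}$, $k\geq2$, then $\psi'^*g-\psi^*g-d^{\mathrm s}v\in\mathcal A^{k+1}$.*

*Proof.* Away from a compact set, $|\psi|-r\in\mathcal A^1$ and $\psi/|\psi|-\omega\in\mathcal A^2$. So composition with $\psi$ preserves each $\mathcal A^j$, preserves $\mathcal W$, and does not change $u_\pm$. All three factors in
$$\psi^*g=(D\psi)^t\,(g\circ\psi)\,D\psi$$
lie in $I+\mathcal A^2$, and $\Delta_{\psi^*g}(u\circ\psi)=(\Delta_gu)\circ\psi$. This proves i).

When $\psi$ is replaced by $\psi'$, the matrix $D\psi$ changes by $Dv\in\mathcal A^k$. The middle factor changes by $\int_0^1v\cdot(\nabla g)(\psi+tv)\,dt\in\mathcal A^{k+2}$. This proves ii). $\square$

*Proof of Theorem 1.1.* We construct $\psi_k\in\mathcal G$, for $k\ge2$, such that
$$\psi_k^*g_1-g_2\in\mathcal A^k,\qquad\psi_{k+1}-\psi_k\in\mathcal A^{k-1}.$$
Take $\psi_2=\mathrm{Id}$. Given $\psi_k$, let $T$ be the leading part of $\psi_k^*g_1-g_2$. By Lemma 3.2 i) and Proposition 2.1, $T$ satisfies (2.1). Lemma 3.1 then gives a vector field $v$, homogeneous of degree $1-k$, with $T+d^{\mathrm s}v=0$. Put $\psi_{k+1}=\psi_k+\phi(\cdot/L)v$ with $L$ large. By Lemma 3.2 ii), $\psi_{k+1}^*g_1-g_2\in\mathcal A^{k+1}$.

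Borel's lemma, followed by a cut-off, gives $\psi\in\mathcal G$ with $\psi-\psi_k\in\mathcal A^{k-1}$ for every $k$. By Lemma 3.2 ii) again, $\psi^*g_1-g_2\in\mathcal A^k$ for every $k$. $\square$

*Remark 1.* The same proof gives the two energy result of [10] on $\mathbb R^n$. Add a real potential $q_j\in\mathcal A^2$ to $\Delta_{g_j}$, and suppose that $q_1-q_2\in\mathcal A^k$ has leading part $q$. The proof of Proposition 2.1 shows that $\lambda^2T(\theta,\theta)-q$ integrates to zero along every line of unit direction $\theta$ which misses the origin. Two values of $\lambda^2$ separate the two terms. On any plane which misses the origin, the components of $\nabla q$ are then integrable and have zero line integrals. Hence $\nabla q=0$, and $q=0$ by homogeneity. Passing from $\psi_k$ to $\psi_{k+1}$ changes $\psi_k^*q_1$ only by an element of $\mathcal A^{k+2}$, so the induction also makes $\psi^*q_1-q_2$ Schwartz.

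## 4. Scattering Manifolds

We now prove Theorem 1.2. Fix a collar of $\partial X$, and put $r=1/x$ and $g_0=dr^2+r^2h_0$. For a 2-tensor, $\mathcal O(x^k)$ will mean $x^k$ times a smooth quadratic form in $dr$ and $r\,dy$. Thus $g_j-g_0=\mathcal O(x)$.

In place of Proposition 2.1 we quote the symbol formula of [9], in the following special case. Suppose that
$$g_1-g_2=r^{2-k}F+\mathcal O(x^{k+1}),$$
where $k\ge2$ and $F$ is a symmetric 2-tensor on $\partial X$. Then $\Delta_{g_1}-\Delta_{g_2}$ vanishes to order $k$ at $\partial X$, and its symbol there is the quadratic form $-F$. The formula says that if $S_1(\lambda)-S_2(\lambda)$ is smoothing, then
$$\int_0^\pi F\big(\gamma'(t),\gamma'(t)\big)\sin^mt\,dt=0\quad\text{for every unit speed geodesic }\gamma\text{ of }\partial X,\tag{4.1}$$
with $m=k$. (The restatement in [10, Theorem 1.1] gives $m=k+1$. The value $k$ is the one which agrees with Proposition 2.1 and with [3, §4]. We use only that $m$ is an integer and $m\geq2$.)

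**Lemma 4.1.** *If $\partial X$ is as in Theorem 1.2 and (4.1) holds for an integer $m\ge2$, then $F=0$.*

*Proof.* Lifting $F$ on each component, we may assume that $\partial X$ is a sphere.

Suppose that the radius is one. Regard $T=r^{2-m}F$ as a tensor on $\mathbb R^n\setminus0$. Its Cartesian components are homogeneous of degree $-m$, and $T(z)z=0$. For orthonormal $b,\theta$, write
$$b-\theta\cot t=\frac{\gamma(t)}{\sin t},\qquad \gamma(t)=b\sin t-\theta\cos t,\quad 0<t<\pi .$$
This parametrization of the line turns the integral in (2.1) into the one in (4.1). By homogeneity, (2.1) holds for all lines which miss the origin. In Lemma 3.1 we have $\alpha=0$ and $\beta=0$, so $T=0$.

Suppose that the radius $\ell$ is irrational. The function $F(\gamma'(t),\gamma'(t))$ has period $2\pi\ell$. Applying (4.1) to all translates of $\gamma$, we see that its Fourier coefficient at the frequency $\nu\in\ell^{-1}\mathbb Z$ vanishes whenever
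$$c_m(\nu)=\int_0^\pi e^{i\nu t}\sin^mt\,dt\neq0 .$$
Clearly $c_m(0)>0$. The other frequencies are not integers. For them, integration by parts gives
$$i\nu c_0=e^{i\pi\nu}-1,\qquad(1-\nu^2)c_1=e^{i\pi\nu}+1,\qquad(m^2-\nu^2)c_m=m(m-1)c_{m-2},$$
so $c_m(\nu)\neq0$. Hence $F=0$. $\square$

*Proof of Theorem 1.2.* Suppose that $g_1-g_2=\mathcal O(x^k)$ with $k\geq2$. Write
$$g_1-g_2=r^{-k}\big(a\,dr^2+2r\,dr\cdot\sigma+r^2F_0\big)+\mathcal O(x^{k+1}),$$
where $a$ is a function, $\sigma$ a 1-form and $F_0$ a symmetric 2-tensor on $\partial X$. For a function $p$ and a vector field $Z$ on $\partial X$, put $v=r^{1-k}p\,\partial_r+r^{-k}Z$. Then
$$L_vg_0=r^{-k}\big(2(1-k)p\,dr^2+2r\,dr\cdot(dp-kZ^\flat)+r^2(2ph_0+L_Zh_0)\big).$$
Choose $p=a/(2k-2)$ and $Z^\flat=(\sigma+dp)/k$. Cut $v$ off away from the boundary, and let $\Phi_k$ be its time one flow.

Near the boundary, $v=x^k(Z-p\,x\partial_x)$. So $\Phi_k$ fixes $\partial X$, and it changes $x$ by $\mathcal O(x^{k+1})$ and $y$ by $\mathcal O(x^k)$. As in Lemma 3.2, pull-back by $\Phi_k$ therefore preserves the scattering matrix. Since $L_v$ raises the order of vanishing of a tensor by $k$,
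$$\Phi_k^*g_1-g_2=g_1-g_2+L_vg_0+\mathcal O(x^{k+1})=r^{2-k}F+\mathcal O(x^{k+1})$$
for a symmetric 2-tensor $F$ on $\partial X$. By (4.1) and Lemma 4.1, $F=0$.

We start with $k=2$ and repeat this step, replacing $g_1$ by $\Phi_k^*g_1$ each time. The Taylor series at $\partial X$ of $\Phi_2\circ\dots\circ\Phi_k$ stabilize as $k\to\infty$. By Borel's lemma, their limit is the Taylor series of a diffeomorphism $\psi$ between neighbourhoods of $\partial X$, and $\psi^*g_1-g_2=\mathcal O(x^\infty)$. Finally, $\psi$ changes $x$ by $\mathcal O(x^3)$ and $y$ by $\mathcal O(x^2)$, so it changes every boundary defining function by $\mathcal O(x^3)$. $\square$
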